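\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\hx}{\hat{x}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hL}{\hat{L}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Momentum space curvature from Generalized Uncertainty Principles
to all orders, and the optimal bound on localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Uncertainty Principles (GUPs) are dual to quantum mechanics on a
momentum space whose curvature is, to second order in the Planck length,
proportional to the non-commutativity of the coordinates. Here we treat every
isotropic GUP without expanding. The second-order relation does not persist for
the metric used in its derivation. For another metric, singled out by the
position operator, the commutator of the coordinates is exactly the Riemann
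tensor contracted with the angular momentum. We then prove that this curvature
limits localization. If its radial component is at least $\kappa$ in modulus, a
particle at distance $R$ from the origin obeys
$\Delta x^2\geq\nu_d(\kappa R)^{2/3}-C_d\kappa$. The exponent and the constant
$\nu_d$ are optimal.
\end{abstract}

\section{Introduction}

A minimal length is among the most studied candidate effects of quantum gravity.
In quantum mechanics it is usually modelled by a Generalized Uncertainty
Principle (GUP), that is, by a momentum-dependent deformation of the Heisenberg
algebra \cite{Maggiore,KMM,ADV}. In more than one dimension such a deformation
generically makes the coordinates non-commutative. The oldest example is
Snyder's algebra \cite{Snyder}, whose momentum space has constant curvature (see
\cite{IM}, and \cite{MMMS} for generalizations).

Wagner mapped GUPs to quantum mechanics on curved momentum space. He found the
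curvature to be proportional to the non-commutativity, first for the quadratic
GUP \cite{Wagner21,Wagner22} and then for the linear and quadratic GUP (LQGUP)
\cite{WagnerLQ}. These results hold to second order in the Planck length $l_p$,
and higher orders are left open in \cite{Wagner22}. Conversely, Singh and
Kothawala obtained deformed commutators from the extrinsic curvature of geodesic
spheres in momentum space \cite{SK}. Optimal bounds on localization are known
for commuting coordinates \cite{DGS}, and for a single coordinate when the
others are allowed to spread without limit \cite{BPW}. Neither bound depends on
where the particle is.

In this work, we remove the expansion for all isotropic GUPs and determine what
the curvature implies for localization. Section~\ref{sec:curv} gives the exact
relation between curvature and non-commutativity, Eq.~\eqref{exact}.
Section~\ref{sec:min} identifies the minimal length with the bottom of the
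spectrum of momentum space. Our main result, Eqs.~\eqref{main} and \eqref{limit},
is that non-commutativity forces the position uncertainty to grow as the cube
root of the distance from the origin, with a coefficient fixed by the curvature.
This is the scaling $\Delta x^3\sim l_p^2R$ which K\'arolyh\'azy, and later Ng
and van Dam, inferred from thought experiments \cite{Karolyhazy,NvD}. To our
knowledge it has not been derived from a GUP algebra before.

\section{Momentum space curvature from isotropic GUPs}\label{sec:curv}

We work in $d\geq2$ dimensions and set $\hbar=1$. An isotropic GUP has commuting
momenta and
\begin{equation}
[\hx^a,\hp_b]=i\left(A\,\delta^a_b+B\,n^an_b\right),\qquad n_a=p_a/p.
\label{gup}
\end{equation}
Here $A$ and $B$ are smooth functions of the modulus $p\in[0,p_*)$, with
$p_*\leq\infty$, $A(0)=1$, $B(0)=0$, $A>0$ and $A+B>0$. Odd powers of $p$ are
allowed, so that the LQGUP
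\begin{equation}
A=1-\alpha l_pp+\beta l_p^2p^2,\qquad B=-\alpha l_pp+\beta'l_p^2p^2
\label{lqgup}
\end{equation}
is included. Writing a dot for $\D/\D r$, define
\begin{equation}
r=\int_0^p\frac{\D p'}{A+B},\qquad \phi=\frac pA,\qquad
G\equiv\dot k=\frac k\phi,
\end{equation}
where the last equation determines $k(r)$ once we require $k/r\to1$ for $r\to0$.
In terms of $k_a=kn_a$, the usual spinless momentum representation takes the
diagonal form found in \cite{BPW},
\begin{equation}
\hx^a=i\left(n^a\partial_r+\frac1\phi\nabla^a_\Omega\right)
=iG\frac{\partial}{\partial k_a},\qquad
\D\mu=\frac{\D^dk}{G}=k^{d-1}\D r\,\D\Omega .
\label{rep}
\end{equation}
The operator $\nabla_\Omega$ is the gradient on the unit sphere, and $\hx^a$ is
symmetric with respect to $\D\mu$. With the generators of rotations
$\hL^{ab}=i(n^b\nabla_\Omega^a-n^a\nabla_\Omega^b)$, Eq.~\eqref{rep} gives
\begin{equation}
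[\hx^a,\hx^b]=i\theta\hL^{ba},\qquad
\theta=\frac Gk\frac{\D G}{\D k}=\frac{\ddot k}{k}=\frac{1-\dot\phi}{\phi^2}
=\frac{(A+B)\,p\,\partial_pA-AB}{p^2}.
\label{theta}
\end{equation}
Refs.~\cite{Wagner21,WagnerLQ} use $2\hx^{[a}\hp^{b]}=A\hL^{ab}$ instead of
$\hL^{ab}$, so that their non-commutativity is $\theta/A$.

Consider first the metric of those references. It is built from the vielbein
relating $\hx^a$ to canonical coordinates, which means that the vector fields
$-i\hx^a$ are orthonormal. Hence it equals $g=\D r^2+\phi^2\D\Omega^2$, whichever
canonical coordinates are chosen. The curvature tensor of such a warped product
is diagonal on bivectors. Its eigenvalue is $K_\parallel=-\ddot\phi/\phi$ on
planes containing $n$, and $K_\perp=(1-\dot\phi^2)/\phi^2$ on planes orthogonal
to $n$. Inserting $\dot\phi=1-\theta\phi^2$, we find for $p>0$
\begin{equation}
K_\perp=2\theta-\theta^2\phi^2,\qquad
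K_\parallel=2\theta-2\theta^2\phi^2+\phi\dot\theta,\qquad
K_\parallel-K_\perp=k\,\partial_r\frac\theta G .
\label{Kg}
\end{equation}
For the LQGUP both tend to $2\theta(0)$ as $p\to0$, which is the result of
\cite{WagnerLQ}. However, for $d\geq3$ the maximally symmetric form found there
holds exactly only if $\theta/G=k^{-1}\D G/\D k$ is constant, that is, if
$G=1+\text{const}\cdot k^2$. Up to a redefinition of the momenta, it is thus
confined to the algebra of \cite{KMM}.

An exact relation for all models requires a different metric. By
Eq.~\eqref{rep},
\begin{equation}
\hx^2=-\partial_r^2-\frac{d-1}{\phi}\partial_r+\frac{\hL^2}{\phi^2},
\qquad \hL^2=\tfrac12\hL^{ab}\hL_{ab}.
\label{x2}
\end{equation}
Let us ask for a rotationally symmetric metric $N^2\D r^2+\varrho^2\D\Omega^2$
whose Laplacian equals $-\hx^2$ on $s$-waves. Comparing coefficients gives $N=1$
and $\dot\varrho/\varrho=1/\phi$. The only solution without a conical
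singularity at the origin is
\begin{equation}
\tilde g=\D r^2+k(r)^2\D\Omega^2,\qquad
\tilde K_\parallel=-\frac{\ddot k}{k}=-\theta,\qquad
\tilde K_\perp=\frac{1-G^2}{k^2}=-\frac2{k^2}\int_0^k\theta\,k'\D k' .
\label{gtilde}
\end{equation}
Its volume form is the measure $\D\mu$. Let $\tilde S^{ab}{}_{cd}$ be its
Riemann tensor in the orthonormal frame $n^a\partial_r+k^{-1}\nabla^a_\Omega$,
normalized to $\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$ on the unit sphere.
The bivector $\hL^{cd}$ has one leg along $n$, so that
$\frac12\tilde S^{ab}{}_{cd}\hL^{cd}=\tilde K_\parallel\hL^{ab}$. Therefore,
\emph{every isotropic GUP satisfies the operator identities}
\begin{equation}
[\hx^a,\hx^b]=\frac i2\,\tilde S^{ab}{}_{cd}(\hp)\,\hL^{cd},\qquad
\hx^2=-\Delta_{\tilde g}-\tilde K_\perp\hL^2 .
\label{exact}
\end{equation}
The non-commutativity is exactly minus the radial curvature. The stronger
requirement that all sectional curvatures be proportional to $\theta$ is ruled
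out by Schur's lemma, unless $\theta$ is constant or $d=2$.

Conversely, any smooth metric $\D r^2+k^2\D\Omega^2$ with $\dot k>0$ arises in
this way, from $p=k$, $A=\dot k$ and $B=0$. Since $1/\phi$ is the extrinsic
curvature of its geodesic spheres, this direction is the Euclidean counterpart
of the construction in \cite{SK}. For constant $\theta$, Eq.~\eqref{exact}
reduces to the familiar description of the Snyder algebra ($\theta<0$, a
hemisphere) and of Maggiore's algebra ($\theta>0$, hyperbolic space).

\section{Minimal length from curvature}\label{sec:min}

As states we admit normalized smooth functions with compact support in
$0<p<p_*$, together with their limits in the norm
$(\|\psi\|^2+\sum_a\|\hx^a\psi\|^2)^{1/2}$. This is the Dirichlet condition at
the edge of momentum space used in \cite{DGS,BPW}. Removing the single point
$p=0$ makes no difference for $d\geq2$. The total position uncertainty is
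\begin{equation}
\Delta x^2\equiv\sum_a(\Delta x^a)^2=\min_\xi Q_\xi,\qquad
Q_\xi=\sum_a\|(\hx^a-\xi^a)\psi\|^2 ,
\end{equation}
and the minimum is attained at $\xi=\langle\hx\rangle$.

Keeping only the component of $(\hx-\xi)\psi$ along $n$, we obtain the
diamagnetic inequality
\begin{equation}
Q_\xi\geq\int\left|(i\partial_r-n\cdot\xi)\psi\right|^2\D\mu
\geq\int(\partial_r|\psi|)^2\D\mu\geq\lambda_0 ,
\end{equation}
where $\lambda_0$ is the infimum of $\int\dot\varphi^2\D\mu$ over normalized
real radial functions $\varphi$. Such functions have $\langle\hx\rangle=0$ and
saturate the first two inequalities at $\xi=0$. The same argument applies to the
Dirichlet form of $\tilde g$. Thus \emph{the infimum of $\Delta x^2$ is
$\lambda_0$, the bottom of the Dirichlet spectrum of $-\Delta_{\tilde g}$.} For
$\theta=0$ this is the result of \cite{DGS}.

For any function $Y(r)$, expanding $\int(\dot\varphi+Y\varphi)^2\D\mu\geq0$
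gives $\lambda_0\geq\inf[\dot Y+(d-1)Y/\phi-Y^2]$. Let $\kappa>0$. If
$\theta\geq\kappa$, then $G^2\geq\kappa k^2$ by Eq.~\eqref{gtilde}, so that
$1/\phi\geq\sqrt\kappa$, and we take $Y=(d-1)\sqrt\kappa/2$. If
$\theta\leq-\kappa$, we take $Y=\kappa\phi$, for which the bracket equals
$d\kappa-\kappa\phi^2(\theta+\kappa)$. As a result,
\begin{equation}
\Delta x^2\geq\tfrac14(d-1)^2\kappa\quad\text{if }\theta\geq\kappa,\qquad\qquad
\Delta x^2\geq d\kappa\quad\text{if }\theta\leq-\kappa .
\label{minlength}
\end{equation}
These are the rotationally symmetric versions of the bounds of McKean
\cite{McKean} and Reilly \cite{Reilly}, and they are optimal for constant
$\theta$. In particular, Maggiore's algebra has a minimal total uncertainty,
although a single one of its coordinates can be made arbitrarily sharp
\cite{BPW}.

\section{K\'arolyh\'azy relation from curvature}\label{sec:main}

Away from the origin the uncertainty is much larger. By Eq.~\eqref{rep},
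\begin{equation}
Q_\xi=\int\sum_a\left|\left(i\frac{\partial}{\partial k_a}
-\frac{\xi^a}{G}\right)\psi\right|^2G\,\D^dk .
\label{magnetic}
\end{equation}
This is the energy of a charge in a magnetic field on momentum space, of
strength $\theta G^{-3}(\xi^ak^b-\xi^bk^a)$. The field vanishes linearly on the
axis through $\xi$. Planar fields of this type were studied by Montgomery
\cite{Montgomery}, who found a ground-state energy growing as the $2/3$ power of
the field. Guided by his result, we define
\begin{equation}
\nu_d=\min_{\tau\in\mathbb R}\ \inf\operatorname{spec}
\left[-\Delta_z+\left(\tfrac12|z|^2-\tau\right)^2\right],
\qquad z\in\mathbb R^{d-1}.
\label{nu}
\end{equation}
The minimum exists and is positive, because the ground-state energy is positive,
continuous in $\tau$ and divergent for $\tau\to\pm\infty$. Indeed, for $\tau<0$
the potential is at least $\tau^2$, while for $\tau\to+\infty$ its sublevel sets
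are shells of vanishing width.

Let $I\subset(0,p_*)$ be any open interval, possibly the whole range, and let
$\kappa=\inf_I|\theta|=\inf_I|\tilde K_\parallel|$. We prove the following.
\emph{There is a constant $C_d\geq0$, depending only on the dimension, such that
in every isotropic GUP every state with momenta in $I$ satisfies}
\begin{equation}
\Delta x^2\geq\nu_d\,(\kappa R)^{2/3}-C_d\,\kappa,\qquad
R=|\langle\hx\rangle| .
\label{main}
\end{equation}
\emph{Moreover, the infimum $\sigma_I(R)$ of $\Delta x$ over those states at
given $R$ obeys}
\begin{equation}
\lim_{R\to\infty}\frac{\sigma_I(R)^3}{R}=\nu_d^{3/2}\,\kappa .
\label{limit}
\end{equation}
No assumption is made on the derivatives of $\theta$ or on the behaviour of the
model near $p_*$. Throughout the proof we take $\xi=(R,0,\dots,0)$ and write
$q=d-2$.

\subsection{Trial states}

Choose a momentum in $I$, with corresponding values $k_0$, $G_0$ and $\theta_0$.
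Let $\chi(k_1)$ and $u(z)$ be real, smooth and compactly supported, with $\chi$
supported close to $k_0$. Up to normalization, set
\begin{equation}
\psi_R=\chi(k_1)\,u(z)\exp\left(iR^{1/3}\tau k_1
-iR\int_{k_0}^{k_1}\frac{\D k'}{G(k')}\right),\qquad z=R^{1/3}k_\perp .
\end{equation}
Since $\D(1/G)/\D(k^2/2)=-\theta/G^3$, on the support of $\psi_R$ we have
$R/G(k_1)-R/G(k)=\frac12R^{1/3}|z|^2[\theta/G^3+o(1)]$ as $R\to\infty$.
Inserting this into Eq.~\eqref{magnetic} gives
\begin{equation}
\lim_{R\to\infty}\frac{Q_\xi}{R^{2/3}}=
\frac{\int G\chi^2\left[|\nabla u|^2
+\left(\frac12\theta G^{-3}|z|^2-\tau\right)^2u^2\right]\D z\,\D k_1}
{\int G^{-1}\chi^2u^2\,\D z\,\D k_1},
\end{equation}
where $G$ and $\theta$ are evaluated at $k_1$. Now shrink the support of $\chi$
to $k_0$ and minimize over $u$ and $\tau$. Rescaling $z$ shows that the result
is $G_0^2\,|\theta_0/G_0^3|^{2/3}\nu_d=\nu_d|\theta_0|^{2/3}$.

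The mean position need not equal $\xi$, but $|\langle\hx\rangle-\xi|^2\leq
Q_\xi$. Hence $|\langle\hx\rangle|=R+O(R^{1/3})$. Being continuous in $R$, it
takes every sufficiently large value. As $\Delta x^2\leq Q_\xi$ and the momentum
in $I$ was arbitrary, $\limsup\sigma_I(R)^2/R^{2/3}\leq\nu_d\kappa^{2/3}$.
Therefore Eq.~\eqref{limit} follows once Eq.~\eqref{main} is proved.

\subsection{Partial waves}

We may assume $\kappa>0$ and $R>0$. Then $\theta$ has a fixed sign $s=\pm1$ on
$I$. We bound $Q_\xi$ from below for an arbitrary state with momenta in $I$. By
density it suffices to consider a smooth, compactly supported, finite sum
$\psi=\sum_\ell\psi_\ell$ of partial waves, where
$\hL^2\psi_\ell=\ell(\ell+q)\psi_\ell$. Define
\begin{equation}
M_\ell=\binom{\ell+q}{q},\qquad M_{-1}=0,\qquad N_\ell=M_\ell+M_{\ell-1},
\end{equation}
so that $\ell M_\ell=(\ell+q)M_{\ell-1}$. Introduce the radial operators
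\begin{equation}
T_\ell=i\left(\partial_r-\frac\ell\phi\right),\qquad
T_\ell^\dagger=i\left(\partial_r+\frac{\ell+q+1}{\phi}\right),
\end{equation}
and let $H_\ell$ be the operator \eqref{x2} on the $\ell$-th partial wave. Using
$\dot\phi=1-\theta\phi^2$, we obtain the factorizations
\begin{equation}
T_\ell^\dagger T_\ell=H_\ell+\ell\theta,\qquad
T_{\ell-1}T_{\ell-1}^\dagger=H_\ell-(\ell+q)\theta .
\label{ladder}
\end{equation}
In terms of $\rho_\ell=\|\psi_\ell\|^2/N_\ell$,
$t_\ell^+=\|T_\ell\psi_\ell\|^2/N_\ell$ and
$t_\ell^-=\|T_{\ell-1}^\dagger\psi_\ell\|^2/N_\ell$, they imply
\begin{equation}
\langle\hx^2\rangle=\sum_{\ell\geq0}M_\ell\left(t_\ell^++t_{\ell+1}^-\right),
\qquad
s\left(t_\ell^+-t_\ell^-\right)\geq(2\ell+q)\,\kappa\rho_\ell\quad(\ell\geq1).
\label{vertex}
\end{equation}
The inequality is the only place where the non-commutativity enters.

The operator $\hx^1$ changes $\ell$ by one unit. For a spherical harmonic
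$\mathcal Y$ of degree $\ell$, the combination
$\nabla_\Omega^1\mathcal Y+\ell n^1\mathcal Y$ has degree $\ell-1$, because it
is the derivative of a harmonic polynomial. Hence
$\langle\psi_{\ell+1}|\hx^1\psi_\ell\rangle
=\langle\psi_{\ell+1}|n^1T_\ell\psi_\ell\rangle$. By the recurrence relation of
the Gegenbauer polynomials, $n^1$ connects normalized harmonics of degrees
$\ell$ and $\ell+1$ only if they have the same transverse quantum numbers. For
transverse angular momentum $j$ the squared matrix element is
\begin{equation}
\frac{(\ell+1)(\ell+q)-j(j+q-1)}{(2\ell+q)(2\ell+q+2)}
\leq\frac{M_\ell^2}{N_\ell N_{\ell+1}} .
\end{equation}
For $\ell=q=0$ it equals $1/2$, which obeys the same bound. We can let $T_\ell$
act on either side of the scalar product. Thus
$c_\ell=|\langle\psi_{\ell+1}|\hx^1\psi_\ell\rangle|/M_\ell$ satisfies
\begin{equation}
c_\ell^2\leq t_\ell^+\rho_{\ell+1},\qquad c_\ell^2\leq t_{\ell+1}^-\rho_\ell,
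\qquad \langle\hx^1\rangle\leq2\sum_\ell M_\ell c_\ell .
\label{edge}
\end{equation}

Now let $V_\ell$ and $W_\ell$ be real sequences with $V_{-1}=W_0=0$ and
$sW_\ell\geq0$. Put
\begin{equation}
\mu_\ell^+=M_\ell-W_\ell,\quad \mu_\ell^-=M_\ell+W_{\ell+1},\quad
D_\ell=\tfrac12(W_{\ell+1}-W_\ell),\quad
b_\ell^\pm=\mu_\ell^\pm\pm V_\ell-D_\ell,
\end{equation}
and assume $\mu_\ell^\pm>0$. Since $b_\ell^++b_\ell^-=2M_\ell$ and
$\sum_\ell N_\ell\rho_\ell=1$, Eqs.~\eqref{vertex} and \eqref{edge} give
\begin{align}
Q_\xi&\geq\sum_\ell\left[\left(\mu_\ell^+t_\ell^+-2Rb_\ell^+c_\ell\right)
+\left(\mu_\ell^-t_{\ell+1}^--2Rb_\ell^-c_\ell\right)
+\left(R^2N_\ell+\kappa(2\ell+q)|W_\ell|\right)\rho_\ell\right]\nonumber\\
&\geq\sum_\ell\left[-R^2\frac{(b_\ell^+)^2}{\mu_\ell^+}\rho_{\ell+1}
-R^2\frac{(b_\ell^-)^2}{\mu_\ell^-}\rho_\ell
+\left(R^2N_\ell+\kappa(2\ell+q)|W_\ell|\right)\rho_\ell\right],
\end{align}
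where the second line follows by completing squares. We insert
\begin{equation}
\frac{(b_\ell^+)^2}{\mu_\ell^+}=M_\ell-W_{\ell+1}+2V_\ell
+\frac{(V_\ell-D_\ell)^2}{\mu_\ell^+},\qquad
\frac{(b_\ell^-)^2}{\mu_\ell^-}=M_\ell+W_\ell-2V_\ell
+\frac{(V_\ell+D_\ell)^2}{\mu_\ell^-},
\end{equation}
and collect the coefficients of $\rho_\ell$. The outcome is
$Q_\xi\geq\inf_\ell\Lambda_\ell$, with
\begin{equation}
\Lambda_\ell=\frac{R^2}{N_\ell}\left[2(V_\ell-V_{\ell-1})
-\frac{(V_{\ell-1}-D_{\ell-1})^2}{\mu_{\ell-1}^+}
-\frac{(V_\ell+D_\ell)^2}{\mu_\ell^-}\right]
+\frac{\kappa(2\ell+q)|W_\ell|}{N_\ell}.
\label{Lambda}
\end{equation}
The term containing $\mu^+_{\ell-1}$ is absent for $\ell=0$. Neither the state
nor the functions $A$ and $B$ appear any longer, and it remains to choose
$V_\ell$ and $W_\ell$.

\subsection{The quartic oscillator}

Let $\tau$ be a minimizer in Eq.~\eqref{nu} and $u>0$ the corresponding ground
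state. It is a smooth even function of the radial variable, which we now call
$z$. With $f=z^2/2-\tau$ and $U=z^{q/2}u$,
\begin{equation}
U''=\left[f^2-\nu_d+\frac{q(q-2)}{4z^2}\right]U,\qquad
\int_0^\infty fU^2\D z=0 ,
\label{ode}
\end{equation}
where the second equation expresses stationarity in $\tau$. Define
\begin{equation}
\eta=-\frac{u'}u,\qquad w=\frac2{U^2}\int_z^\infty fU^2\D z',\qquad
v=\eta-fw,\qquad \gamma=\frac12\left(w'+\frac{qw}z\right)=\eta w-f .
\end{equation}
By Eq.~\eqref{ode}, $w=-2U^{-2}\int_0^zfU^2\D z'$, so that $w$ and $v$ extend to
smooth odd functions. We need three properties of them.

First, $0\leq w<1$ for $z\geq0$. The function $wU^2$ vanishes at $0$ and at
infinity, and its derivative $-2fU^2$ changes sign once, from positive to
negative. This proves $w\geq0$. For the upper bound, set
\begin{equation}
y=-\frac{U'}U-f,\qquad \Sigma=(1-w)U^2,\qquad Z=yUe^{-\int_0^zf}.
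\end{equation}
Both $\Sigma$ and $Z$ vanish at infinity, $\Sigma(0)\geq0$, and
\begin{equation}
\Sigma'=-2yU^2,\qquad Z'=h\,Ue^{-\int_0^zf},\qquad
h=\nu_d-z-\frac{q(q-2)}{4z^2}.
\end{equation}
For $q\leq2$ the function $h$ is strictly decreasing, so $Z$ first increases and
then decreases to zero. For $q\geq3$ it is strictly concave and negative at both
ends, and $Z(0)=0$. In that case $Z$ decreases, increases, and finally decreases
to zero. Either way, $y$ is negative at most on an initial interval and positive
beyond it. Hence $\Sigma$ increases on that interval and afterwards decreases
strictly to zero. Thus $\Sigma>0$ for $z>0$, which is the claim.

Second, we have $v\pm\gamma=(\eta\mp f)(1\pm w)$. The functions
$F_\pm=(v\pm\gamma)^2/(1\pm w)$ therefore satisfy
$\frac12(F_++F_-)=\eta^2+f^2-2f\eta w$. Together with the Riccati equation
$\eta'+q\eta/z-\eta^2+f^2=\nu_d$, this yields the identity
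\begin{equation}
v'+\frac{qv}z-\frac{F_++F_-}2+zw=\nu_d .
\label{certificate}
\end{equation}

Third, we need the behaviour at large $z$. The Liouville--Green approximation
(\cite{Olver}, Ch.~6) applied to Eq.~\eqref{ode} shows that the decaying
solution is $U\propto z^{-1}e^{-z^3/6+\tau z}[1+O(1/z)]$, uniformly in a complex
sector around the positive axis. In a smaller sector, Cauchy's estimates give
$y=1/z+O(z^{-2})$. An integration by parts then gives
$1-w=2U^{-2}\int_z^\infty yU^2\D z'=2z^{-3}[1+O(1/z)]$, and consequently
$v=y+q/(2z)+f(1-w)=O(1/z)$. By Cauchy's estimates these bounds may be
differentiated. With $\bar z=1+z$ and $\omega=w/z$, we conclude that for
$z\geq0$ and $j=0,1,2$
\begin{equation}
v^{(j)},\ \omega^{(j)},\ \gamma^{(j)}=O(\bar z^{-1-j}),\qquad
(1-w)^{(j)}=O(\bar z^{-3-j}),\qquad (1-w)^{-1}=O(\bar z^3).
\label{decay}
\end{equation}
In particular $F_\pm'$ is bounded. Since $F_+(0)=F_-(0)$, also $F_+-F_-=O(z)$.
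Here and below, all implied constants depend on $d$ alone.

\subsection{Choice of the multipliers}

Let $\eps=\kappa^{1/3}R^{-2/3}$, so that
$R^2\eps^2=\kappa/\eps=(\kappa R)^{2/3}$. For $\eps>1$, Eq.~\eqref{main} is
trivial as soon as $C_d\geq\nu_d$, so assume $\eps\leq1$. With $z=\eps\ell$,
$z_q=z+q\eps$ and $\zeta=z+q\eps/2$, we choose
\begin{equation}
V_\ell=\eps M_\ell\,v(\zeta+\eps/2),\qquad
W_\ell=\begin{cases}M_\ell\,w(z),&s=+1,\\[2pt]
-M_{\ell-1}\,w(z_q),&s=-1.\end{cases}
\end{equation}
The relation $\ell M_\ell=(\ell+q)M_{\ell-1}$ turns this into
\begin{equation}
\frac{s}{M_\ell}\left(W_\ell,\,W_{\ell+1}\right)=
\begin{cases}\big(w(z),\ w(z+\eps)+q\eps\,\omega(z+\eps)\big),&s=+1,\\[2pt]
\big(w(z_q)-q\eps\,\omega(z_q),\ w(z_q+\eps)\big),&s=-1.\end{cases}
\end{equation}
Because $0\leq w<1$, we have $W_0=0$, $sW_\ell\geq0$ and $\mu_\ell^\pm>0$, as
required. By Eq.~\eqref{decay}, uniformly in $\ell$,
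\begin{equation}
\frac{V_\ell\mp D_\ell}{\eps M_\ell}=v\mp s\gamma+O(\eps\bar z^{-2}),\qquad
\frac{M_\ell}{\mu_\ell^\pm}=\frac{1+O(\eps/\bar z)}{1\mp sw},
\end{equation}
where functions without argument are evaluated at $z$. It follows that
$(V_\ell\mp D_\ell)^2/\mu_\ell^\pm=\eps^2M_\ell[F_{\mp s}+O(\eps)]$.

Shifting the argument of $F_\pm$ by $\eps$ changes it by $O(\eps)$. For
$\ell\geq1$, the weights $M_\ell/N_\ell$ and $M_{\ell-1}/N_\ell$ equal
$\frac12\pm q/(4\ell+2q)$, and their deviation from $\frac12$ multiplies
$F_+-F_-=O(\eps\ell)$. For $\ell=0$ we use $F_+(0)=F_-(0)$ instead. In both
cases
\begin{equation}
\frac1{N_\ell}\left[\frac{(V_{\ell-1}-D_{\ell-1})^2}{\mu_{\ell-1}^+}
+\frac{(V_\ell+D_\ell)^2}{\mu_\ell^-}\right]
=\eps^2\left[\frac{F_++F_-}2+O(\eps)\right].
\label{est1}
\end{equation}
Next, with $v_\pm=v(\zeta\pm\eps/2)$,
\begin{equation}
\frac{2(V_\ell-V_{\ell-1})}{N_\ell}
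=\eps^2\left[\frac{v_+-v_-}{\eps}+q\,\frac{v_++v_-}{2\zeta}\right]
=\eps^2\left[v'+\frac{qv}z+O(\eps)\right].
\label{est2}
\end{equation}
For $q=0$ the second fraction is absent, and the case $\ell=0$ is covered because
$v$ is odd. For $q\geq1$ that fraction is a convex combination of the values of
the Lipschitz function $v(z)/z$ at $\zeta\pm\eps/2$. Finally,
$(2\ell+q)|W_\ell|/N_\ell$ equals $(\ell+q)w(z)$ for $s=+1$ and $\ell w(z_q)$
for $s=-1$, so that
\begin{equation}
\frac{\kappa(2\ell+q)|W_\ell|}{N_\ell}=\frac\kappa\eps\left[zw+O(\eps)\right].
\label{est3}
\end{equation}
Inserting Eqs.~\eqref{est1}--\eqref{est3} into Eq.~\eqref{Lambda} and using the
identity \eqref{certificate}, we obtain for all $\ell$
\begin{equation}
\Lambda_\ell=\frac\kappa\eps\left[\nu_d+O(\eps)\right]
=\nu_d(\kappa R)^{2/3}+O(\kappa).
\end{equation}
This bounds $Q_\xi$ for every state. Taking $\xi=\langle\hx\rangle$ proves
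Eq.~\eqref{main}, and with it Eq.~\eqref{limit}. \hfill$\square$

\section{Localization from LQGUP}

We first estimate the constant. Montgomery gives the numerical value
$\nu_2\simeq0.5698$ \cite{Montgomery}. In general,
\begin{equation}
(d-1)^{2/3}\,\nu_2\leq\nu_d\leq\tfrac38\,4^{1/3}(d-1).
\end{equation}
For the lower bound, distribute the potential in Eq.~\eqref{nu} equally among the
$d-1$ directions. Each resulting one-dimensional operator is at least
$(d-1)^{-1/3}\nu_2$. The upper bound comes from a Gaussian trial function. In
three dimensions the coefficient of $(\kappa R)^{1/3}$ in $\Delta x$ thus lies
between $0.95$ and $1.10$.

For $d=2$ and $\theta=-1$, the coordinates are two generators of
$\mathfrak{so}(3)$. The corresponding problem for a spin $j$ is known as planar
squeezing, and its $j^{2/3}$ scaling was found in \cite{He}. The numerical fit
$0.5695\,j^{2/3}$ of \cite{DSW} is consistent with Eq.~\eqref{limit}.

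For the LQGUP, Eq.~\eqref{theta} gives the exact curvature
\begin{equation}
-\tilde K_\parallel=\theta=l_p^2\left[2\beta-\beta'+\alpha^2
-4\alpha\beta\,l_pp+\beta(2\beta+\beta')\,l_p^2p^2\right].
\label{thetaLQ}
\end{equation}
Its first term is the non-commutativity of \cite{WagnerLQ}. By Eq.~\eqref{Kg},
the metric used there has $K_\parallel-K_\perp=-4\alpha\beta l_p^3p+O(l_p^4)$, so
that for $\alpha\beta\neq0$ its maximal symmetry is lost already at third order.

If $\alpha\geq0$ and $\alpha^2-\beta<\beta'<2\beta$, then $p_*=\infty$.
Minimizing Eq.~\eqref{thetaLQ} over all momenta, we find
\begin{equation}
\kappa=l_p^2\,(2\beta-\beta')\left(1-\frac{\alpha^2}{2\beta+\beta'}\right)>0,
\qquad
\Delta x_{\min}\sim\sqrt{\nu_d}\,(\kappa R)^{1/3}\quad(R\to\infty).
\end{equation}
The linear term therefore improves localization at large distances, whereas the
second-order value $l_p^2(2\beta-\beta'+\alpha^2)$ would suggest the opposite.
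For the parameters $\beta=\alpha^2$ and $\beta'=3\alpha^2$ of \cite{ADV}, one has
$\theta=\alpha^3l_p^3p\,(5\alpha l_pp-4)$. Taken as an exact algebra, that model
is non-commutative, but it has $\kappa=0$ and hence
$\Delta x_{\min}=o(R^{1/3})$.

These results concern the preparation of spinless states in isotropic,
nonrelativistic models, and we have not optimized $C_d$. The distance $R$ is
measured from the origin with respect to which $\hx^a$ is defined. In
$\kappa$-Minkowski spacetime, a fuzziness which grows with this distance has been
interpreted as relative locality \cite{AAR}, and the same reading is possible
here.

In summary, the link between non-commutativity and momentum space curvature holds
to all orders once the metric is read off from $\hx^2$. It also has a direct
physical meaning. By Eq.~\eqref{limit}, the smallest radial curvature in modulus
within any window of momenta equals $\nu_d^{-3/2}$ times the large-distance limit
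of $\Delta x^3/R$ for the best localized states in that window.

\end{document}
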